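# Finite-dimensional modules over doubles of Nichols algebras, without finiteness hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radford and Schneider parametrized the finite-dimensional simple modules of the quantum doubles attached to generic braidings of finite Cartan type. Azam, Yamane and Yousofzadeh extended this to finite root systems. We determine the finite-dimensional simple highest weight modules for every diagonal braiding. We show that there are no other finite-dimensional simple modules unless some component is a vertex labelled 1 or has an infinite root system of linear growth. Over an arbitrary group, we show that one nontrivial finite-dimensional Yetter–Drinfeld module forces the Nichols algebra of a semisimple braid-indecomposable module to be Noetherian of finite Gelfand–Kirillov dimension. For finite groups and at least two simple summands, it forces finite dimension.

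## 1. Introduction

The field $k$ is algebraically closed of characteristic zero, and $0\in\mathbb N$. We write $(n)_q=1+q+\dots+q^{n-1}$. For an algebra $A$, $\operatorname{Irr}A$ is the set of isomorphism classes of finite-dimensional simple modules.

### 1.1 The algebras

Let $I$ be a finite set and $\Gamma$ an abelian group. Fix $K_i,L_i\in\Gamma$ and $\chi_i\in\widehat\Gamma$, for $i\in I$, such that
$$q_{ij}:=\chi_j(K_i)=\chi_i(L_j).$$
We impose no other condition. Let $\mathfrak B=k\langle x_i\rangle/\mathcal J$ be the Nichols algebra of the braiding $x_i\otimes x_j\mapsto q_{ij}x_j\otimes x_i$. Let $U$ be generated by $k\Gamma$ and elements $E_i,F_i$, subject to
$$gE_ig^{-1}=\chi_i(g)E_i,\qquad gF_ig^{-1}=\chi_i(g)^{-1}F_i,\qquad [E_i,F_j]=\delta_{ij}(K_i-L_i^{-1}),\tag{1}$$
and to the relations $\mathcal J$ among the $E_i$ and among the $f_i:=L_iF_i$. This is a Hopf algebra, with $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta f_i=f_i\otimes1+L_i\otimes f_i$.

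These algebras include the algebras $U(\mathcal D_{red},l)$ of [RS]. They also include the non-degenerate cocycle twists of [RS, §2], whose group is $\Lambda\times\Gamma$.

The algebra $U$ is graded by $Q=\bigoplus_i\mathbb Z\alpha_i$, with $\deg E_i=\alpha_i=-\deg F_i$. Extend $K,L,\chi$ multiplicatively to $Q$, and put
$$Z_\alpha=K_\alpha L_\alpha,\qquad Z_i=Z_{\alpha_i},\qquad q_\alpha=\chi_\alpha(K_\alpha),\qquad \tilde q_{ij}=q_{ij}q_{ji}=\chi_j(Z_i).$$
Distinct $i,j\in I$ are *adjacent* if $\tilde q_{ij}\ne1$. A *component* is a connected component of this graph. For $J\subseteq I$, let $\mathfrak B_J$ and $U_J$ be the algebras of the restricted datum. Let $R_J^+$ be the family of positive roots of $\mathfrak B_J$, counted with multiplicity (see §2). We call $J$ *generic* if no $q_{jj}$ with $j\in J$ is a root of unity.

For $\mu\in\widehat\Gamma$, let $L(\mu)$ be the simple graded quotient of the Verma module of highest weight $\mu$.

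### 1.2 Previous results

* Radford and Schneider [RS, Theorems 2.8 and 3.7] treat generic data of finite Cartan type. They show that $\operatorname{Irr}U$ consists of the $L(\mu)$ with $\mu(Z_i)\in q_{ii}^{\mathbb N}$ for all $i$.
* Andruskiewitsch, Radford and Schneider [ARS] classify the simple integrable highest weight modules for generic regular data of symmetrizable Cartan type.
* Azam, Yamane and Yousofzadeh [AYY] list the finite-dimensional $L(\mu)$ under the hypothesis that the root system is finite. They use Heckenberger's classification of such braidings [H2].

To my knowledge, [AYY] is the most general earlier classification of the finite-dimensional $L(\mu)$.

### 1.3 New results

For $\mu\in\widehat\Gamma$, let $I(\mu)$ be the union of the components containing some $i$ with $\mu(Z_i)\neq1$. Call $\mu$ **dominant** if the following two conditions hold.

**(D1)** $R^+_{I(\mu)}$ is finite. List it as $\beta_1,\dots,\beta_\ell$ along a reduced expression of the longest element of the Weyl groupoid.

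**(D2)** Put $\mu_0=\mu$. For $s=1,\dots,\ell$ in turn, there is $m\in\mathbb N$ with
$$(m+1)_{q_{\beta_s}}\bigl(\mu_{s-1}(Z_{\beta_s})-q_{\beta_s}^m\bigr)=0.$$
Here $\mu_s:=\mu_{s-1}\chi_{\beta_s}^{-m}$ for the least such $m$.

**Theorem A.** *For every datum, $L(\mu)$ is finite-dimensional if and only if $\mu$ is dominant. If $\dim L(\mu)=d<\infty$, then*
$$|R^+_{I(\mu)}|\le\binom d2 .$$

So for a connected diagram with infinite root system, every $L(\mu)$ has dimension $1$ or $\infty$. The bound is attained by the vector representation of $U_q(\mathfrak{sl}_d)$.

The necessity of (D1) and the bound are new. Condition (D2) is the reflection criterion that [AYY] solve case by case. Together with the lists of [H2] and [AYY], Theorem A therefore gives an explicit answer for all diagonal braidings.

Next we consider simple modules that need not have a highest weight. A component $J$ is *active* on a module if some $Z_j$ with $j\in J$ does not act as the identity. Call $J$ **exceptional** if both of the following hold.

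**(E1)** $\chi_\alpha=1$ for some nonzero $\alpha\in\mathbb N^J$.

**(E2)** Either $J=\{i\}$ and $q_{ii}=1$, or $R_J^+$ is infinite but has only $O(n)$ roots of height at most $n$.

**Theorem B.**

1. *Suppose a component $J$ is active on a simple module of dimension $d<\infty$. Then, coefficientwise,*
$$\sum_n\dim\mathfrak B_J^n\,z^n\le\prod_{p\ge1}(1-z^p)^{-d^4},$$
*and $R_J^+$ has at most $14d^4n$ roots of height at most $n$. If $J$ is generic, it is of finite or affine Cartan type.*
2. *If no component is exceptional, then $\mu\mapsto L(\mu)$ is a bijection from the dominant characters onto $\operatorname{Irr}U$. For a generic datum, it suffices that no component of affine Cartan type satisfies (E1).*

An exception is unavoidable, because of the evaluation modules of quantum affine algebras. Section 6 transfers the parametrization to the pointed Hopf algebras with linking parameters.

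The last theorem allows any group $G$. Modules over the double are replaced by Yetter–Drinfeld (YD) modules over $H=\mathfrak B(V)\#kG$. Such a module is also a YD module over $kG$, by restricting the action and projecting the coaction. Two YD modules $X,Y$ over $kG$ *centralize* each other if $c_{Y,X}c_{X,Y}=\mathrm{id}$. A direct sum of simple modules is *connected* (or braid-indecomposable) if the graph joining non-centralizing summands is connected.

**Theorem C.** *Let $G$ be any group, and let $V=V_1\oplus\dots\oplus V_\theta$ be a connected sum of finite-dimensional simple YD modules over $kG$.*

1. *If some finite-dimensional YD module over $H$ does not centralize $V$, then $\mathfrak B(V)$ is Noetherian and has finite Gelfand–Kirillov dimension.*
2. *Suppose that $\theta\ge2$, and that $G$ is either finite, or non-abelian and generated by the support of $V$. If $\dim\mathfrak B(V)=\infty$, then the finite-dimensional YD modules over $H$ are exactly the finite-dimensional YD modules over $kG$ that centralize $V$, with trivial action and coaction of $\mathfrak B(V)$.*

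Two cases are not settled here. I do not classify the additional simple modules of exceptional components. For $\theta=1$ in Theorem C, I prove only the necessary condition in part 1.

Theorems B and C rest on the growth estimate of §4, which uses the RTT relations of [FRT]. Deriving Noetherianity from a triangular $R$-matrix is an idea from the theory of quantized coordinate rings; see [BG, Chapter I.8].

## 2. Standard facts

**(F1) Nichols algebras** ([Ro], [HS], [H3], [ARS]).

* In degree $p$, the ideal $\mathcal J$ is the kernel of the quantum symmetrizer $\Omega_p$. Under the identification $\mathfrak B^p\cong\operatorname{im}\Omega_p$, the product is the quantum shuffle product and the coproduct is deconcatenation.
* The ideal $\mathcal J$ is $Q$-graded. It is generated by the Nichols ideals of the components and the elements $x_ix_j-q_{ij}x_jx_i$ for $i,j$ in different components. The inverse braiding $(q_{ji}^{-1})$ has the same Nichols ideal.
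* There is a triangular decomposition $U=U^-\otimes k\Gamma\otimes U^+$, with $U^+\cong\mathfrak B$.

By Kharchenko's theorem [Kh], in the form used in [H1], $\mathfrak B$ has a basis of ordered monomials in $Q$-homogeneous generators. The exponent of a generator of degree $\beta$ is less than $\operatorname{ord}q_\beta$ if $2\le\operatorname{ord}q_\beta<\infty$, and is unrestricted otherwise. The degrees of the generators form $R^+=R_I^+$.

**(F2) Reflections** ([H1], [H3, §6]). Let $\Pi=(\gamma_i)_{i\in I}$ be a basis of $Q$, and put $p_{ij}=\chi_{\gamma_j}(K_{\gamma_i})$. For $j\ne i$ let
$$m_{ij}=\min\{m\in\mathbb N:(m+1)_{p_{ii}}(p_{ii}^mp_{ij}p_{ji}-1)=0\}.$$
If these numbers exist for all $j\neq i$, the reflection $r_i\Pi$ is defined by $\gamma_i\mapsto-\gamma_i$ and $\gamma_j\mapsto\gamma_j+m_{ij}\gamma_i$. One has $r_ir_i\Pi=\Pi$. The bases reached from $\Pi_0=(\alpha_i)$ by reflections are called *admissible*, and their members are the *real roots*.

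Along any sequence of reflections, the Lusztig isomorphisms provide elements $E_i^\Pi,F_i^\Pi\in U$ of degrees $\pm\gamma_i$. Together with $\Gamma$ they generate $U$. They satisfy (1) for the datum $(K_{\gamma_i},L_{\gamma_i},\chi_{\gamma_i})$, and $E_i^{r_i\Pi}\in k^\times\Gamma F_i^\Pi$. In [H3] the group is free abelian on the $K_i,L_i$, and our $L_i$ is inverse to the one used there. We take the images of those elements in $U$.

**(F3) Finite root systems** ([H1], [CH, Lemma 2.11 and Proposition 2.12], [HY, §4]). The family $R^+$ is finite if and only if all reflections of all admissible bases are defined and there are finitely many real roots. In that case:

* $R^+$ consists of the positive real roots, each with multiplicity one.
* There is a chain $\Pi_s=r_{i_s}\Pi_{s-1}$, $1\le s\le\ell$, with $\Pi_\ell=-\Pi_0$ up to order. The $i_s$-th members $\beta_s$ of the $\Pi_{s-1}$ enumerate $R^+$.
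* $\mathfrak B$ is spanned by ordered monomials in root vectors $x_\beta$ of degrees $\beta\in R^+$. If $q_\beta$ has finite order $n\ge2$, then $x_\beta^n=0$.

If $I$ is connected, $|I|\ge2$ and $R^+$ is finite, then
$$q_\beta\ne1\quad\text{for all }\beta\in R^+.\tag{2}$$
To see this, note first that reflections preserve the components. Indeed, $r_i$ changes the basis only within the span of the component of $i$, and it is an involution. Now take an admissible basis with $\gamma_i=\beta$. If $p_{ii}=1$, the existence of the $m_{ij}$ forces $i$ to be isolated, a contradiction.

## 3. Proof of Theorem A

A *weight module* is a module on which $\Gamma$ acts diagonalizably. A finite-dimensional simple module is a weight module, since the sum of its weight spaces is a nonzero submodule.

**Proposition 1.** *Let $M$ be a finite-dimensional weight module on which every component is active. Then all reflections of all admissible bases are defined, and $U_\beta M\ne0$ for every real root $\beta$.*

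*Proof.* We first treat $\Pi_0$, using only the relations (1).

If $Z_j\ne1$ on $M$, then $E_j\ne0$ on $M$ by (1). If $i$ is adjacent to $j$, the identity $Z_iE_jZ_i^{-1}=\tilde q_{ij}E_j$ then gives $Z_i\ne1$ on $M$. Hence $Z_i\ne1$ and $E_i\ne0$ on $M$ for all $i$.

Suppose $q_{ii}=1$. Then $E_i$ and $F_i$ preserve each joint eigenspace of $K_i$ and $L_i$. Taking the trace of $[E_i,F_i]$ on these spaces gives $Z_i=1$ on $M$, a contradiction. So $q_{ii}\ne1$.

If $q_{ii}$ is a root of unity, all $m_{ij}$ therefore exist. Otherwise fix $j\ne i$, and put $e_0=E_j$ and $e_{m+1}=E_ie_m-q_{ii}^mq_{ij}e_mE_i$. Induction from (1) gives
$$[e_{m+1},F_i]=(m+1)_{q_{ii}}(q_{ii}^m\tilde q_{ij}-1)L_i^{-1}e_m .$$
The $e_m$ have distinct eigenvalues under conjugation by $K_i$, so almost all of them vanish on $M$. Choose $m$ with $e_m\ne0$ and $e_{m+1}=0$ on $M$. The displayed scalar must vanish, so $m_{ij}$ exists.

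Now let $\Pi=(\gamma_i)$ be admissible. It has the same components as $\Pi_0$. For each component $J$, the $\gamma_j$ with $j\in J$ form a basis of $\mathbb Z^J$, so some $Z_{\gamma_j}$ with $j\in J$ is nontrivial on $M$. By (F2), the argument above applies to $E_i^\Pi,F_i^\Pi$. Thus every reflection of $\Pi$ is defined, and every $E_i^\Pi$ is nonzero on $M$. ∎

Let $v_0$ be the highest weight vector of $L(\mu)$, placed in degree $0$. The vectors killed by all $E_i$ form the line $kv_0$, because a homogeneous one of nonzero degree would generate a proper graded submodule. Every nonzero submodule contains a nonzero vector killed by all $E_i$. So $L(\mu)$ is also simple as an ungraded module, and it determines $\mu$.

**Reduction to $I=I(\mu)$.** Let $L'$ be the simple $U_{I(\mu)}$-module of highest weight $\mu$. For $j\notin I(\mu)$, the element $Z_j$ is central in $U_{I(\mu)}$ and acts on $L'$ by $\mu(Z_j)=1$. Letting these $E_j,F_j$ act by zero makes $L'$ a $U$-module, necessarily $L(\mu)$. We may thus assume $I=I(\mu)$.

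**Condition (D1) and the bound.** Suppose $\dim L(\mu)=d<\infty$. By Proposition 1, all reflections are defined, and every positive real root is the difference of two degrees occurring in $L(\mu)$. So there are at most $\binom d2$ positive real roots. By (F3), $|R^+|\le\binom d2$.

**Condition (D2).** Assume that $R^+$ is finite. We show that $\dim L(\mu)<\infty$ if and only if (D2) holds, following the method of [AYY].

Suppose $v\ne0$ is homogeneous and killed by all $E_j^\Pi$. Since $L(\mu)$ is simple, it is spanned by words in the $F_j^\Pi$ applied to $v$. Hence
$$\text{all degrees of }L(\mu)\text{ lie in }\deg v-\mathbb N\Pi.\tag{3}$$
In particular, for fixed $\Pi$, all such vectors have the same degree.

Assume inductively that $v=v_{s-1}$ is such a vector for $\Pi=\Pi_{s-1}=(\gamma_j)$, of weight $\nu=\mu_{s-1}$. Put $i=i_s$, $\beta=\beta_s$, $q=q_\beta$, $E=E_i^\Pi$ and $F=F_i^\Pi$. By (1), each $F^nv$ is killed by the $E_j^\Pi$ with $j\ne i$, and
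$$EF^{m+1}v=q^{-m}\nu(L_\beta)^{-1}(m+1)_q\bigl(\nu(Z_\beta)-q^m\bigr)F^mv.$$
If this scalar never vanishes, all $F^mv$ are nonzero and $L(\mu)$ is infinite-dimensional.

Otherwise let $m$ be its first zero. Then $v_s:=F^mv$ is nonzero of weight $\mu_s$. The vector $Fv_s$ is killed by all $E_j^\Pi$ and has a different degree from $v$, so it is zero. Thus $E_i^{\Pi_s}v_s=0$. For $j\ne i$, the vector $E_j^{\Pi_s}v_s$ has degree $\deg v+\gamma_j+(m_{ij}-m)\gamma_i$, so it is zero by (3). This completes the inductive step.

If all $\ell$ steps succeed, apply (3) to $v_0$ and to $v_\ell$. The degrees of $L(\mu)$ then lie in the finite set $(-\mathbb N^I)\cap(\deg v_\ell+\mathbb N^I)$. Each homogeneous component is finite-dimensional, so $\dim L(\mu)<\infty$. ∎

## 4. A growth estimate

Let $G$ be any group and $V$ any finite-dimensional YD module over $kG$. Put $B=\mathfrak B(V)$ and $H=B\#kG=\bigoplus_pH^p$. Let $\widehat H=\prod_pH^p$, and let $\vartheta=\mathrm{id}\otimes\varepsilon:H\to B$.

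A **formal YD module** is a finite-dimensional $H$-module $N$ with a linear map
$$\delta=\sum_p\delta^p:N\to\widehat H\otimes N$$
that satisfies the comodule axioms degree by degree, and the condition
$$\delta(hv)=h_{(1)}v_{(-1)}S(h_{(3)})\otimes h_{(2)}v_{(0)}.\tag{4}$$
Condition (4) says that $\delta$ is $H$-linear for a certain action on $\widehat H\otimes N$. It therefore suffices to check it on generators of $H$. Ordinary finite-dimensional YD modules are those with $\delta^p=0$ for large $p$.

The map $\delta^0$ makes $N$ a YD module over $kG$. Choose a basis $v_a$ of $N$, homogeneous of degrees $g_a\in G$. Write
$$\delta^p(v_a)=\sum_bt^p_{ab}\otimes v_b,\qquad hv_a=\sum_b\rho_{ab}(h)v_b.$$
Let $t^p$ and $\rho(h)$ be the corresponding matrices, and put $t=\sum_pt^p$. The axioms give
$$t^0_{ab}=\delta_{ab}g_a,\qquad\Delta t^p_{ab}=\sum_{s=0}^p\sum_ct^{p-s}_{ac}\otimes t^s_{cb},\qquad h_{(1)}\,t\,\rho(h_{(2)})=\rho(h_{(1)})\,t\,h_{(2)}.\tag{5}$$
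The coproduct formula shows that $t^p_{ab}\in B^pg_b$. Let $C_p$ be the span of the entries of $t^p$. Call $N$ **full** if $\vartheta(C_1)=V$.

**Theorem 2.** *If there is a full formal YD module of dimension $e$, then, coefficientwise,*
$$\sum_n\dim B^n\,z^n\le\prod_{p\ge1}(1-z^p)^{-e^2}.$$
*If moreover $\delta^p=0$ for $p>m$, then $B$ is left and right Noetherian and $\operatorname{GKdim}B\le me^2$.*

*Proof.* **Step 1: commutation relations.** Taking $h=g\in G$ in (5) gives $gC_pg^{-1}=C_p$. Now take $h=u:=t^p_{ab}$ with $p\ge1$, and compare the terms of degree $p+r$:
$$\sum_{s=0}^p\sum_ct_{ac}^{p-s}\,t^{r+s}\rho(t_{cb}^s)=\sum_{s=0}^p\sum_c\rho(t_{ac}^s)\,t^{r+s}\,t_{cb}^{p-s}.$$
Separating the terms with $s=0$, we find that
$$u\,t^r\rho(g_b)-\rho(g_a)\,t^ru\quad\text{has entries in}\quad\sum_{s=1}^p\bigl(C_{p-s}C_{r+s}+C_{r+s}C_{p-s}\bigr).\tag{6}$$

**Step 2: a filtration.** Let $G_0$ be the subgroup generated by the $g_a$, and put $H_0=B\rtimes G_0\subseteq H$. This algebra contains every $C_p$. By fullness, it is generated by $G_0$ and $C_1$.

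For the first assertion, fix any $m\ge1$ and let $P=H_0/H_0^{>m}$. For the second, let $P=H_0$. In both cases $C_p$ vanishes in $P$ for $p>m$.

Give $G_0$ weight $0$, and give $C_p$ weight
$$w(p)=p(2m-p),\qquad 0\le p\le m.$$
Filter $P$ increasingly, the $j$-th term being the span of the products of total weight at most $j$. These terms are graded subspaces, so $\operatorname{gr}P$ inherits the original grading.

For $1\le s\le p\le r$ with $r+s\le m$, we have
$$w(p-s)+w(r+s)=w(p)+w(r)-2s(r-p+s)<w(p)+w(r).$$
Let a bar denote the class of an element of $C_p$ in the weight $w(p)$ part of $\operatorname{gr}P$. Then (6) gives $\bar u\,\bar t^r\rho(g_b)=\rho(g_a)\,\bar t^r\bar u$ for $p\le r\le m$. The scalar matrices $\rho(g_a)$ and $\rho(g_b)$ are invertible, so
$$\bar u\,\bar C_r=\bar C_r\,\bar u\qquad(p\le r\le m).\tag{7}$$

**Step 3: a normalizing sequence.** Let $A\subseteq\operatorname{gr}P$ be the connected graded algebra generated by $\bar C_1,\dots,\bar C_m$. List the $me^2$ elements $\bar t^p_{ab}$, $1\le p\le m$, as $u_1,u_2,\dots$, with $p$ non-decreasing.

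If $u_j$ has degree $p$, then $A/(u_1,\dots,u_{j-1})$ is generated by the images of the $\bar C_r$ with $r\ge p$. By (7), $u_j$ is normal in this quotient. The quotient by all the $u_j$ is $k$.

Let $u$ be a homogeneous normal element of degree $p>0$ in a connected graded algebra $A'$. Then
$$\dim A'^{\,n}\le\dim(A'/uA')^n+\dim A'^{\,n-p}.$$
Also, $A'$ is Noetherian if $A'/uA'$ is [ATV, Lemma 8.2]. Applying these two facts repeatedly, we see that $A$ is Noetherian and that its Hilbert series is bounded by $\prod_{p=1}^m(1-z^p)^{-e^2}$.

**Step 4: return to $B$.** The group $G_0$ normalizes $A$, so $\operatorname{gr}P=A\cdot kG_0$. Lift a basis of $A^n$ that is homogeneous for the weight. The lifts generate $P^n$ as a right $kG_0$-module.

We have $P^n=B^n\otimes kG_0$ for $n\le m$ in the first case, and for all $n$ in the second. Applying $\vartheta$ gives $\dim B^n\le\dim A^n$ in these ranges. This proves both growth bounds.

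Finally, the finite set $\{g_a\}$ is stable under conjugation. So the centre of $G_0$ has finite index, and $G_0$ is polycyclic-by-finite. Hence $A\rtimes G_0$ is Noetherian [MR, 1.5.12]. So are its quotient $\operatorname{gr}P$ and then $P$ itself [MR, 1.6.9]. In the second case $P=B\rtimes G_0$ is free over $B$ on both sides, so $B$ is Noetherian. ∎

## 5. Proof of Theorem B

### 5.1 The Hilbert series

Let $J$ be active on a simple module $M$ of dimension $d$. The bound is trivial if $|J|=1$, so assume $|J|\ge2$. All indices below lie in $J$. We construct a full formal YD module of dimension at most $d^2$.

Let $G\subseteq\widehat\Gamma$ be the group generated by the $\chi_j$. The formula
$$\langle\chi_\alpha,\chi_\beta\rangle=\chi_\beta(K_\alpha)=\chi_\alpha(L_\beta)$$
defines a bicharacter on $G$. The two expressions show that it is well defined in each argument. Any $G$-graded space becomes a YD module if $g$ acts in degree $\nu$ by $\langle g,\nu\rangle$. For $V=\bigoplus_jkx_j$ with $\deg x_j=\chi_j$, we get $B=\mathfrak B(V)=\mathfrak B_J$.

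Let $N$ be the sum of the weight spaces of $M\otimes M^*$ whose weights lie in $G$. It is a $U_J$-module. It is also a module over $H=B\#kG$, with $x_j$ acting as $E_j$.

By Proposition 1 for $U_J$, each $\chi_j$ is a ratio of two weights of $M$, hence a weight of $N$. Every vertex has a neighbour, so every $Z_i$ is nontrivial on $N$.

Write $[i_1\cdots i_p]=x_{i_1}\otimes\dots\otimes x_{i_p}$, and define
$$\partial(v)=\sum_{p\ge0}\ \sum_{i_1,\dots,i_p}[i_1\cdots i_p]\otimes f_{i_p}\cdots f_{i_1}v .$$
We claim that the part of degree $p$ lies in $\operatorname{im}\Omega_p\otimes N=B^p\otimes N$. In the basis of words, the transpose of $\Omega_p$ is $\mathrm{rev}\circ\Omega_p\circ\mathrm{rev}$, where $\mathrm{rev}$ reverses words. So if $y$ is orthogonal to $\operatorname{im}\Omega_p$, then $\mathrm{rev}(y)\in\mathcal J$. The $f_i$ satisfy the relations $\mathcal J$, so $y$ pairs to zero with $\partial(v)$. This proves the claim.

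The map $\partial$ preserves $G$-degrees and is coassociative for deconcatenation. Write $\partial(v)=\sum x\otimes w$ with $x$ and $w$ homogeneous. Then $\delta(v)=\sum(x\#\deg w)\otimes w$ is a formal coaction of $H$.

Condition (4) is clear for $h\in G$. The element $Z_j$ acts in degree $\nu$ by $\langle\chi_j,\nu\rangle\langle\nu,\chi_j\rangle$, so for $h=x_j$ the condition reads
$$\partial(E_jv)=\sum\Bigl(x_jx\otimes w+\langle\chi_j,\deg x\rangle\bigl(x\otimes E_jw-xx_j\otimes Z_jw\bigr)\Bigr).\tag{8}$$
From (1) we have
$$f_iE_j=q_{ji}E_jf_i+\delta_{ij}(1-Z_j),\qquad f_iZ_j=\tilde q_{ij}Z_jf_i.\tag{9}$$
Therefore
$$
\begin{aligned}
f_{i_p}\cdots f_{i_1}E_j={}&\Bigl(\prod_sq_{ji_s}\Bigr)E_jf_{i_p}\cdots f_{i_1}\\
&+\sum_{r:\,i_r=j}\Bigl(\prod_{s<r}q_{ji_s}\Bigr)\Bigl(1-Z_j\prod_{s>r}\tilde q_{ji_s}\Bigr)f_{i_p}\cdots\widehat{f_{i_r}}\cdots f_{i_1}.
\end{aligned}
$$
In the shuffle product $x_jx$, inserting the letter $j$ at position $r$ has coefficient $\prod_{s<r}q_{ji_s}$. In $xx_j$ it has coefficient $\prod_{s>r}q_{i_sj}$. So the last display is exactly the coefficient of $[i_1\cdots i_p]$ in (8). Thus $N$ is a formal YD module.

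Fullness means that the $f_i$ are linearly independent on $N$. Suppose $f=\sum c_if_i$ vanishes on $N$ and $c_j\neq0$. Separating weights, we may assume that $\chi_i=\chi_j$ whenever $c_i\ne0$. Then $q_{ji}=q_{jj}$ for these $i$, and (9) gives
$$0=fE_j-q_{jj}E_jf=c_j(1-Z_j)$$
on $N$, a contradiction. Theorem 2, with $e\le d^2$, now gives the bound on the Hilbert series.

### 5.2 The number of roots

For real $x>0$,
$$\log\prod_{p\geq1}(1-e^{-px})^{-1}=\sum_{j\ge1}\frac1{j(e^{jx}-1)}\le\frac{\pi^2}{6x}.$$
Hence
$$\dim\mathfrak B_J^{\le n}\le\min_{x>0}\exp\Bigl(nx+\frac{\pi^2d^4}{6x}\Bigr)=\exp\bigl(\pi d^2\sqrt{2n/3}\bigr).$$
Suppose there are $r$ PBW generators of degree at most $n$. Their square-free ordered monomials are $2^r$ independent elements of degree at most $rn$. So $r\log2\le\pi d^2\sqrt{2rn/3}$, which gives $r\le14d^4n$.

### 5.3 Generic components

Suppose also that $J$ is generic. By Proposition 1, $\tilde q_{ij}=q_{ii}^{a_{ij}}$, where $a_{ii}=2$ and $a_{ij}=-m_{ij}$ for $i\neq j$. This is an indecomposable generalized Cartan matrix. Define linear forms by $\alpha_i^\vee(\alpha_j)=a_{ij}$. Then
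$$\chi_\beta(Z_i)=q_{ii}^{\alpha_i^\vee(\beta)}.$$
It follows that the Weyl group $W$ preserves the function $\beta\mapsto q_\beta$. So all admissible bases have the same Cartan matrix, and the real roots are the $W$-translates of the $\alpha_j$.

By Proposition 1, $\chi_\beta$ is a ratio of two weights of $M$ for every real root $\beta$. Since no $q_{ii}$ is a root of unity, the real roots have finite image in $\mathbb R^J/\bigcap_i\ker\alpha_i^\vee$. This image spans the quotient, so $W$ acts on the quotient through a finite group.

Choose an invariant inner product. The simple reflections are then orthogonal reflections, so $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. The Cartan matrix is thus symmetrizable and positive semidefinite. It is of finite or affine type by [K, Chapter 4]. This proves part 1.

### 5.4 The bijection

**Lemma 3.** *Let $J$ be a component. Suppose either that (E1) fails, or that $R_J^+$ is finite and $J$ is not a single vertex with $q_{ii}=1$. Then $\mathfrak B_J^n$ annihilates any given finite-dimensional weight module $M$ over $\mathfrak B_J\rtimes\Gamma$ for all large $n$. The same holds if $\Gamma$ acts on the generators by the $\chi_j^{-1}$.*

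*Proof.* If (E1) fails, a word of length $n$ acting nontrivially on a weight vector passes through $n+1$ distinct weights. So $n<\dim M$.

In the other case, every $q_\beta\ne1$, by (2) or by hypothesis. If $q_\beta$ has finite order, $x_\beta$ is nilpotent by (F3). Otherwise it is nilpotent on $M$, since $K_\beta x_\beta K_\beta^{-1}=q_\beta^{\pm1}x_\beta$. An ordered monomial of large degree contains a large power of some $x_\beta$, so it annihilates $M$. ∎

**Lemma 4.** *Let $M$ be a finite-dimensional simple $U$-module. If all sufficiently long words in the $E_i$ and all sufficiently long words in the $f_i$ vanish on $M$, then $M\cong L(\mu)$ for some $\mu$.*

*Proof.* There is a nonzero weight vector killed by all $E_i$. So $M$ is a quotient of a Verma module, with generator $v$. The kernel contains no vector $(1-y)v$ with $y$ in the augmentation ideal of $U^-$, because $y$ is nilpotent on $M$. The kernel therefore lies in the sum of the components of nonzero degree. Its image in the simple module $L(\mu)$ is proper, hence zero. So $M$ maps onto $L(\mu)$, and $M\cong L(\mu)$. ∎

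Now assume either hypothesis of part 2. Let $M$ be a finite-dimensional simple module and $J$ a component. There are three cases.

* If $|J|=1$, Lemma 3 applies.
* If $|J|\ge2$ and $J$ is not active, then $E_j=F_j=0$ on $M$ for $j\in J$. To see this, conjugate by $Z_i$ for a neighbour $i$ of $j$.
* If $|J|\ge2$ and $J$ is active, then part 1 and the hypothesis show that $R_J^+$ is finite or (E1) fails. Again Lemma 3 applies.

The $E_i$ from different components commute up to scalars, and so do the $f_i$. Hence Lemma 4 gives $M\cong L(\mu)$. Theorem A completes the proof. ∎

## 6. Linking parameters

Let $\mathcal U(\mathcal D,\lambda)$ be the algebra of [ARS, Definition 1.9], for an arbitrary diagonal datum $\mathcal D=(\Gamma,g_i,\chi_i)$ with $q_{ij}=\chi_j(g_i)$. It is generated by $\Gamma$ and elements $x_i$ of weights $\chi_i$. The relations are the Nichols relations of each component, together with
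$$x_ix_j-q_{ij}x_jx_i=\lambda_{ij}(1-g_ig_j)$$
for $i,j$ in different components. Such vertices are *linked* if $\lambda_{ij}\ne0$, which requires $\chi_i\chi_j=1$.

Assume that each vertex $i$ is linked to at most one vertex $i'$. We reduce to the linked vertices, as in [RS] and [ARS].

On the linked vertices, $\tilde q_{ij}\tilde q_{i'j'}=1$ by [ARS, Lemma 1.8]. So $i\mapsto i'$ is an involution of the graph induced on them, and it fixes no component of that graph. Let $I$ be the union of one component from each pair. For $i\in I$ put
$$K_i=g_i,\qquad L_i=g_{i'},\qquad E_i=x_i,\qquad f_i=\lambda_{i'i}^{-1}x_{i'}.$$
For $i,j\in I$, the vertices $i$ and $j'$ are not adjacent, so $\chi_i(L_j)=\chi_j(K_i)$. By (F1) and (9), the quotient of $\mathcal U(\mathcal D,\lambda)$ by the unlinked generators is the algebra $U$ of this datum.

**Corollary 5.** *Suppose that each vertex is linked to at most one other, and that every component of $\mathcal D$ satisfies one of the hypotheses of Lemma 3. Then $\mu\mapsto L(\mu)$ is a bijection from the dominant characters onto $\operatorname{Irr}\mathcal U(\mathcal D,\lambda)$.*

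*Proof.* Grade the algebra by the number of unlinked letters. It is spanned by the product of $k\Gamma$ and the Nichols algebras of the components, taken in a fixed order.

Let $M$ be a finite-dimensional simple module. Lemma 3 does not involve the $L_i$, so it applies to each component. It shows that all elements of large degree annihilate $M$. The ideal generated by the unlinked generators therefore acts nilpotently, hence by zero. Now apply Lemma 4 and Theorem A. ∎

This contains [RS, Theorem 3.7]. It also gives the bijection $\widehat\Gamma\to\operatorname{Irr}u(\mathcal D,\lambda)$ of [RS, §3.4] without the hypothesis that the linking graph is bipartite.

## 7. Proof of Theorem C

Let $N$ be a finite-dimensional YD module over $H$, and put
$$\partial=(\vartheta\otimes\mathrm{id})\delta^1:N\to V\otimes N.$$
By (4) and (5), both $\partial$ and the action $V\otimes N\to N$ are morphisms of YD modules over $kG$. For $x\in V$ of degree $g$, and $\partial v=\sum y\otimes w$, the degree one part of (4) is
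$$(\mathrm{id}-c_{N,V}c_{V,N})(x\otimes v)=\partial(xv)-\sum g\cdot y\otimes xw.\tag{10}$$
We use the standard fact that the finite-dimensional objects centralizing a given object are closed under tensor products, duals and subquotients.

**Part 1.** Suppose $V_i$ does not centralize $N$. By (10), $V_iN\ne0$, so the simple module $V_i$ embeds in $N\otimes N^*$. Any $V_j$ that centralizes $N$ then centralizes $V_i$. Since $V$ is connected and some summand does not centralize $N$, no summand does.

Write $V=T\oplus V'$ as YD modules, where $T=\vartheta(C_1)$. For $x\in V'$, the left side of (10) lies in $V'\otimes N$ and the right side lies in $T\otimes N$. So $V'$ centralizes $N$. Every simple submodule of $V'$ is isomorphic to some $V_j$, so $V'=0$. Thus $N$ is full, and Theorem 2 applies.

**Part 2.** We use two known results.

* If $V$ is finite-dimensional and semisimple and $\mathfrak B(V)$ is Noetherian, then $V$ admits all reflections and has a finite root system. Its Weyl groupoid is then finite. This is due to Andruskiewitsch, Heckenberger and Vendramin [AHV, §5.1].
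* Suppose $G$ is non-abelian and generated by the support of $V$, and $V$ is connected with $\theta\ge2$. If $V$ admits all reflections and has a finite Weyl groupoid, then $\dim\mathfrak B(V)<\infty$. This is due to Heckenberger and Vendramin ([HV1, Theorem 2.1], [HV2, Theorem 2.5]).

*Claim.* Under the hypotheses of part 2 on $G$ and $V$, if $\mathfrak B(V)$ is Noetherian then it is finite-dimensional.

If $G$ is non-abelian and generated by the support, this follows from the two results. For finite $G$ we prove it more generally, for every $V$ whose graph of summands has no isolated vertex. We use induction on $|G|+\dim V$.

* Suppose the graph is disconnected. Then $\mathfrak B(V)$ is the braided tensor product of the Nichols algebras of its components. These are quotients of $\mathfrak B(V)$, hence Noetherian, and induction applies.
* Suppose the support generates a proper subgroup $G_1$, which is normal. Restrict to $G_1$; this does not change $\mathfrak B(V)$, and $V$ remains semisimple. Let $V_i,V_j$ be adjacent. The largest YD submodule of $V_i$ over $kG_1$ that centralizes $V_j$ is $G$-stable, hence zero. So the new graph has no isolated vertex, and induction applies.
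* Otherwise $V$ is connected and its support generates $G$. The non-abelian case was treated above. If $G$ is abelian, $V$ is of diagonal type with finite root system. Every $q_\beta$ is a root of unity, and $q_\beta\neq1$ by (2). So $\dim\mathfrak B(V)<\infty$ by (F3).

This proves the claim.

Now let $\dim\mathfrak B(V)=\infty$. By the claim and part 1, every finite-dimensional $N$ centralizes $V$. Hence so does $N\otimes N^*$. No $V_i$ centralizes $V$, because $V$ is connected and $\theta\ge2$. So there are no nonzero morphisms between $V$ and $N\otimes N^*$ in either direction. Therefore $VN=0$ and $\partial=0$.

Let $p\ge2$ and suppose $C_1=\dots=C_{p-1}=0$. By (5), each $\vartheta(t^p_{ab})$ is a primitive element of degree $p$ in $\mathfrak B(V)$, hence zero. By induction, $\delta=\delta^0$.

Conversely, take a YD module over $kG$ that centralizes $V$, and give it the trivial action and coaction of $\mathfrak B(V)$. Condition (4) for $x\in V$ reduces to (10), in which both sides vanish. ∎
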